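\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\algA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\lcm}{lcm}

\title[Fej\'er--Riesz factorization by counting dimensions]
{Fej\'er--Riesz factorization for free products\\ by counting dimensions}
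\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\algA$ be the free product of a free group algebra and finitely many
finite-dimensional $C^*$-algebras. Jindal, Klep, Levenson and McCullough
proved that if $A\in B(\cH)\otimes\algA$ has extent at most $2d$ and is
positive in every finite-dimensional representation, then $A=B^*B$ with $B$
of extent at most $d$. We give a short proof of their theorem that needs no
GNS quotient, no dilation and no complete positivity. It rests on one
observation: when the size of the coefficients is divisible by a fixed
integer, the space of rows of polynomials of extent at most $d$ already
carries the required representations. For $K\times K$ coefficients, the
proof lowers the dimension of the representations that must be tested from
exponential to linear in $K$.
\end{abstract}

\maketitle

\tableofcontents

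\section{Introduction}

By the Fej\'er--Riesz theorem, a trigonometric polynomial that is
nonnegative on the unit circle is the squared modulus of a polynomial.
Rosenblum \cite{Ro68} showed that the coefficients may be operators: if
\[
 p(z)=\sum_{n=-d}^{d}A_nz^n,\qquad A_n\in B(\cH),
\]
is positive semidefinite for $|z|=1$, then $p=q^*q$ on the circle for some
$q(z)=\sum_{n=0}^dB_nz^n$. See \cite{DR10} for a survey.

There are analogues for free algebras and free groups
\cite{Mc01,He02,HMP04,BT07,Oz13,JKM25}, for free products of copies of
$\Z_2$ \cite{KLM}, and for free products of finite abelian groups
\cite{JKM26}. Recently Jindal, Klep, Levenson and McCullough \cite{JKLM}
allowed arbitrary finite-dimensional $C^*$-algebras as free factors, and
obtained the optimal bound on the length of the words in the factorization.
This note gives a simpler proof of their theorem. We begin with the
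notation, which follows theirs.

\subsection{The algebraic free product}

Let $F_r$ be the free group on $x_1,\dots,x_r$, and let $\cA_1,\dots,\cA_s$
be finite-dimensional unital $C^*$-algebras. The unital algebraic free
product
\[
 \algA=\C[F_r]*\cA_1*\cdots*\cA_s
\]
is a $*$-algebra with $r+s$ \emph{factors}: the algebras
$\C[x_i,x_i^{-1}]$, in which $x_i^*=x_i^{-1}$, and the algebras $\cA_j$.
A \emph{representation} always means a unital $*$-representation on a
Hilbert space. Any representations of the factors on a common space extend
to a representation of $\algA$.

Give $\C[x_i,x_i^{-1}]$ the trace that reads off the constant term. Give
$\cA_j$ a faithful tracial state $\tau_j$, and let $\{1\}\cup\cB_j$ be an
orthonormal basis of $\cA_j$ for the inner product $\tau_j(b^*a)$.

\subsection{Reduced words and extent}

The \emph{syllables} are the powers $x_i^n$ with $n\neq0$, of weight $|n|$,
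and the elements of the sets $\cB_j$, of weight $1$. A \emph{reduced word}
is a product of syllables in which neighbors lie in different factors; the
empty word is $1$. The reduced words are a linear basis of $\algA$
\cite{VDN92}, and we write $\tau(a)$ for the coefficient of $1$ in $a$.

The \emph{extent} of a reduced word is the total weight of its syllables.
Write $\cW_d$ for the set of reduced words of extent at most $d$, and put
\[
 \algA_d=\spanop\cW_d,\qquad N(d)=|\cW_d|.
\]
An operator-valued polynomial is a finite sum $A=\sum_wA_w\otimes w$ over
reduced words. The operators $A_w$ are its \emph{coefficients}, and
$A^*=\sum_wA_w^*\otimes w^*$.

\subsection{The main result}

We call $A$ \emph{positive} in a representation $\sigma$ if
\[
 (\id\otimes\sigma)(A)=\sum_wA_w\otimes\sigma(w)\succeq0 .
\]
The following is \cite[Theorem~1.1]{JKLM}.

\begin{theorem}\label{t:main}
Let $d\ge1$ and let $\cH$ be any Hilbert space. If
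$A=A^*\in B(\cH)\otimes\algA_{2d}$ is positive in every finite-dimensional
representation of $\algA$, then
\[
 A=B^*B\qquad\text{for some}\qquad
 B\in B\bigl(\cH,\cH\otimes\C^{N(d)}\bigr)\otimes\algA_d .
\]
\end{theorem}

The case $s=0$ goes back to \cite{Mc01,HMP04,BT07,Oz13}. For free products
of finite abelian groups, \cite{JKM26} gave a factor of extent $d+1$.

For matrix coefficients our proof gives more. Let $n_j$ be the size of the
smallest matrix block of $\cA_j$, and set
\[
 m=\lcm(n_1,\dots,n_s),
\]
with $m=1$ if $s=0$.

\begin{corollary}\label{c:bound}
Suppose that $\dim\cH=K<\infty$, and let $k$ be the least positive multiple
of $m$ with $k\ge K$. Then the conclusion of Theorem~\ref{t:main} holds as
soon as $A$ is positive in the representations of dimension $k\,N(d)$.
If the $\cA_j$ are group algebras of finite groups, this dimension is
$K\,N(d)$.
\end{corollary}

The corresponding bound in \cite[Remark~1.3]{JKLM} is
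$\lcm(1,2,\dots,K\,N(d))$, which grows exponentially in $K\,N(d)$. Ours is
never larger; see Remark~\ref{r:compare}. For $\algA=M_2(\C)*M_2(\C)$,
$K=1$ and $d=2$, we have $N(d)=25$, and the two bounds are
$26\,771\,144\,400$ and $50$.

\subsection{Comparison with earlier approaches}

The proof in \cite{JKLM} has two halves. The first realizes every positive
truncated kernel in a finite-dimensional representation. One divides by the
null space of the kernel and shows that left multiplication descends to
partially defined operators. The quotient is then dilated to a space whose
dimension is divisible by that of every possible domain, with a separate
construction for zero domains. The second half uses this realization to
show that $A$ induces a completely positive map on an operator system, and
obtains $B$ from the Choi matrix of an Arveson extension.

We keep one idea from that proof: each factor acts by left multiplication
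where it can, and the action is completed on the orthogonal complement.
The new point is that no room has to be made for the completion. We work on
the space of rows of length $k$ with entries in $\algA_d$. The subspace on
which $\cA_j$ acts is defined entry by entry, so its codimension is a
multiple of $k$. The number $k$ is ours to choose, since matrix coefficients
can be padded with zeros. When $m$ divides $k$, the orthogonal complement
therefore carries a representation of $\cA_j$, and no dilation is needed.

This count requires a nondegenerate inner product. Adding a small multiple
of $\tau$ provides one, and so removes the quotient as well. The same
functional bounds Gram matrices. As a result, separation in finite
dimensions and a weak limit replace the whole second half of the earlier
proof.

The other ingredients are known. Proving sums-of-squares theorems by
separation, and completing partial isometries to unitaries for that purpose,
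follows \cite{HMP04,MP05}. The use of a strictly positive functional and a
Hilbert space of rows of polynomials is taken from \cite{HKM12}. Weak
closedness is deduced from a bound on Gram matrices in \cite{JKM25}, where
the bound comes from evaluations on Fock space. Adjusting dimensions so that
all free factors act on one space is familiar from residual
finite-dimensionality; compare \cite{EL92}.

We do not reprove the realization of degenerate kernels in \cite{JKLM},
which we do not need, or the results there on tensor products with group
algebras.

\subsection{Reader's guide}

Section~\ref{s:prelim} records three elementary facts about words and Gram
matrices. Section~\ref{s:rep} contains the dimension count.
Section~\ref{s:proofs} proves Theorem~\ref{t:main} and
Corollary~\ref{c:bound}. Beyond linear algebra and the description of
$\algA$ above, we use square roots of positive operators, the separation of
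a point from a closed convex cone in $\mathbb R^n$, and the compactness of
closed balls of operators in the weak operator topology (WOT).

\subsection{Use of AI}

This note was written by an AI language model. Its proofs use no result of
\cite{JKLM} and can be checked without consulting that paper.

\section{Preliminaries}\label{s:prelim}

Fix $d\ge1$ and write $N=N(d)$. By a \emph{letter} we mean $1$, one of the
$x_i^{\pm1}$, or any element of one of the $\cA_j$.

\begin{lemma}\label{l:letters}
The space $\algA_n$ is spanned by the products of $n$ letters. In
particular, $\algA_{2d}=\spanop\{p^*q:p,q\in\algA_d\}$.
\end{lemma}

\begin{proof}
Every word in $\cW_n$ is a product of $n$ letters. Conversely, multiplying a
reduced word on the left by a letter either adds a new first syllable or
acts on the existing one. In both cases the result is a combination of
reduced words whose extent is larger by at most one. The last assertion
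follows because the adjoint of a letter is a letter.
\end{proof}

\begin{lemma}\label{l:trace}
For reduced words $v$ and $w$ we have $\tau(v^*w)=\delta_{v,w}$.
\end{lemma}

\begin{proof}
Call a nonempty product \emph{alternating} if its terms are trace-zero
elements of the factors and neighbors lie in different factors. Such a
product expands into nonempty reduced words, so $\tau$ vanishes on it.

Suppose that $v=av'$ and $w=bw'$ begin with syllables $a,b$ from the same
factor. Then $a^*b=\delta_{a,b}1+c$, where $c$ has trace zero in that
factor. Since $(v')^*cw'$ is alternating,
$\tau(v^*w)=\delta_{a,b}\,\tau((v')^*w')$, and induction applies. In every
other case, either $v=w=1$ or $v^*w$ is alternating.
\end{proof}

Identify $\cH\otimes\C^N$ with $\bigoplus_{p\in\cW_d}\cH$. For a block
operator $G=[G_{p,q}]$ on this space, put
\[
 \Gamma(G)=\sum_{p,q\in\cW_d}G_{p,q}\otimes p^*q,
 \qquad
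 \Sigma(\cH)=\{\Gamma(G):G\succeq0\}.
\]
The set $\Sigma(\cH)$ is a convex cone of self-adjoint elements of
$B(\cH)\otimes\algA_{2d}$. If $G\succeq0$ and
$B_p:\cH\to\cH\otimes\C^N$ are the block columns of $G^{1/2}$, then
$G_{p,q}=B_p^*B_q$. Hence
\begin{equation}\label{e:gram}
 \Gamma(G)=B^*B,\qquad\text{where } B=\sum_{p\in\cW_d}B_p\otimes p .
\end{equation}
To prove Theorem~\ref{t:main} it therefore suffices to show that
$A\in\Sigma(\cH)$.

\begin{lemma}\label{l:closed}
Let $(A_\alpha)$ be a net in $\Sigma(\cH)$ whose coefficients are uniformly
bounded and converge in the WOT to those of $A$. Then $A\in\Sigma(\cH)$.
In particular, $\Sigma(\C^k)$ is closed.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:trace}, the coefficient of $1$ in $\Gamma(G)$ is
$\sum_pG_{p,p}$. For $G\succeq0$, with $B_p$ as above,
\[
 \|G\|=\Bigl\|\sum_pB_pB_p^*\Bigr\|
 \le\sum_p\|G_{p,p}\|\le N\,\Bigl\|\sum_pG_{p,p}\Bigr\| .
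\]
So if $A_\alpha=\Gamma(G_\alpha)$ with $G_\alpha\succeq0$, then the net
$(G_\alpha)$ is bounded and has a WOT cluster point $G\succeq0$. Each
coefficient of $\Gamma(\,\cdot\,)$ is a fixed linear combination of blocks,
so $\Gamma(G)=A$.
\end{proof}

\section{Positive functionals and representations}\label{s:rep}

Let $\cX$ be the space of rows $f=(f_1,\dots,f_k)$ with entries in
$\algA_d$, so that $\dim\cX=kN$. Let $e_\nu\in\cX$ be the row with $1$ in
position $\nu$ and zeros elsewhere. For $f,g\in\cX$, the product
$g^*f=[g_\mu^*f_\nu]_{\mu,\nu}$ belongs to $M_k(\C)\otimes\algA_{2d}$.

\begin{theorem}\label{t:rep}
Suppose that $m$ divides $k$. Let $\lambda$ be a linear functional on
$M_k(\C)\otimes\algA_{2d}$ with $\lambda(f^*f)>0$ for every nonzero
$f\in\cX$, and give $\cX$ the inner product
$\langle f,g\rangle=\lambda(g^*f)$. Then there is a representation $\pi$ of
$\algA$ on $\cX$ such that the vector
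$\xi=(e_1,\dots,e_k)\in\C^k\otimes\cX$ satisfies
\begin{equation}\label{e:rep}
 \lambda(C)=\langle(\id\otimes\pi)(C)\xi,\xi\rangle,
 \qquad C\in M_k(\C)\otimes\algA_{2d}.
\end{equation}
\end{theorem}

\begin{proof}
For $a\in\algA$ we have $g^*(af)=(a^*g)^*f$. Thus
\begin{equation}\label{e:adjoint}
 \langle af,g\rangle=\langle f,a^*g\rangle
 \qquad\text{whenever } f,\ g,\ af,\ a^*g\in\cX .
\end{equation}
We represent each factor on $\cX$ in such a way that
\begin{equation}\label{e:letter}
 \pi(z)f=zf
 \qquad\text{for every letter $z$ and every row $f$ over }\algA_{d-1}.
\end{equation}

\emph{The factor $\C[x_i,x_i^{-1}]$.}
By \eqref{e:adjoint}, the map $f\mapsto x_if$ is isometric on the subspace
$\{f\in\cX:x_if\in\cX\}$. As $\cX$ is finite-dimensional, this map extends
to a unitary $\pi(x_i)$ on $\cX$. If $f$ is a row over $\algA_{d-1}$, then
both $f$ and $x_i^{-1}f$ lie in the subspace. Hence $\pi(x_i)f=x_if$ and
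$\pi(x_i)^{-1}f=x_i^{-1}f$.

\emph{The factor $\cA_j$.}
The subspace $V=\{p\in\algA_d:\cA_jp\subseteq\algA_d\}$ contains
$\algA_{d-1}$ and is invariant under left multiplication by $\cA_j$. Let
$\cD\subseteq\cX$ consist of the rows over $V$. By \eqref{e:adjoint}, left
multiplication is a representation of $\cA_j$ on $\cD$. Now
\[
 \dim\cD^\perp=k\,(N-\dim V)
\]
is a multiple of $n_j$. So $\cA_j$ also has a representation on
$\cD^\perp$, namely a direct sum of copies of an $n_j$-dimensional one. Let
$\pi|_{\cA_j}$ be the direct sum of these two representations.

Together the factors define a representation $\pi$ of $\algA$ that satisfies
\eqref{e:letter}. Applying \eqref{e:letter} one letter at a time and using
Lemma~\ref{l:letters}, we get
\begin{equation}\label{e:vectors}
 \pi(p)e_\nu=pe_\nu,\qquad p\in\algA_d .
\end{equation}
Let $p,q\in\algA_d$, and let $C=(pe_\mu)^*(qe_\nu)$ be the matrix with
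$p^*q$ in position $(\mu,\nu)$ and zeros elsewhere. Then
\[
 \lambda(C)=\langle qe_\nu,pe_\mu\rangle
 =\langle\pi(p^*q)e_\nu,e_\mu\rangle
 =\langle(\id\otimes\pi)(C)\xi,\xi\rangle .
\]
By Lemma~\ref{l:letters}, these matrices span $M_k(\C)\otimes\algA_{2d}$.
\end{proof}

The divisibility assumption cannot be dropped. For $\algA=M_2(\C)*M_2(\C)$
and $k=d=1$, the space $\cX$ has dimension $7$ and carries no
representation of $\algA$.

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Step 1: $\cH=\C^k$, where $m$ divides $k$.}
Suppose that $A\notin\Sigma(\C^k)$. By Lemma~\ref{l:closed}, there is a
real-linear functional $\lambda$ on the self-adjoint part of
$M_k(\C)\otimes\algA_{2d}$ that is nonnegative on $\Sigma(\C^k)$ and has
$\lambda(A)<0$. Extend $\lambda$ complex-linearly.

For $f=\sum_pf^{(p)}\otimes p\in\cX$, with scalar rows $f^{(p)}$, we have
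$f^*f=\Gamma\bigl([f^{(p)*}f^{(q)}]_{p,q}\bigr)\in\Sigma(\C^k)$. Hence
$\lambda(f^*f)\ge0$. By Lemma~\ref{l:trace}, the functional
$\omega=\operatorname{Tr}\otimes\,\tau$ satisfies
\[
 \omega(f^*f)=\sum_\nu\tau(f_\nu^*f_\nu)>0,\qquad f\neq0 .
\]
So for each $\varepsilon>0$, Theorem~\ref{t:rep} applies to
$\lambda+\varepsilon\omega$. It gives a representation $\pi$ of dimension
$kN$ with
\[
 \lambda(A)+\varepsilon\,\omega(A)
 =\langle(\id\otimes\pi)(A)\xi,\xi\rangle\ge0 .
\]
Letting $\varepsilon\to0$ contradicts $\lambda(A)<0$. Thus
$A\in\Sigma(\C^k)$.

\smallskip
\emph{Step 2: arbitrary $\cH$.}
In this step, operators multiply polynomials coefficientwise. Let $P$ be a
finite-rank orthogonal projection on $\cH$. Choose a positive multiple $k$
of $m$ with $k\ge\operatorname{rank}P$, and a map $J:\C^k\to\cH$ with
$JJ^*=P$. The polynomial $J^*AJ$ is self-adjoint, and it is positive in
every representation in which $A$ is. By Step~1, $J^*AJ=\Gamma(G)$ for some
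$G\succeq0$. Therefore
\[
 PAP=J(J^*AJ)J^*=\Gamma\bigl([JG_{p,q}J^*]_{p,q}\bigr)\in\Sigma(\cH).
\]
As $P$ increases to the identity, the coefficients of $PAP$ stay bounded and
converge in the WOT to those of $A$. Lemma~\ref{l:closed} gives
$A\in\Sigma(\cH)$, and \eqref{e:gram} gives the factorization. \qed

\subsection{Proof of Corollary~\ref{c:bound}}

Take $P=I$ in Step~2, with $k$ as in the corollary. Step~1 uses only
representations of dimension $kN$. If the $\cA_j$ are group algebras, their
trivial representations show that $m=1$, so $k=K$. \qed

\begin{remark}\label{r:compare}
We check that $kN\le L$, where $L=\lcm(1,\dots,KN)$. If $N=1$, then $m=1$
and $kN=K\le L$. If $k<KN$, then $kN\le(KN-1)KN\le L$. In the remaining case
$k\ge KN\ge2K$, so the minimality of $k$ forces $k=m$. Then $kN\le m^2$, and
$m^2=\lcm(n_1^2,\dots,n_s^2)$ divides $L$ because $n_j^2\le\dim\cA_j\le N$.
\end{remark}

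\subsection{Other supports}

The proof also applies to sets of words other than $\cW_d$. Write each
nonempty reduced word as $zw$, where $z$ is some $x_i^{\pm1}$ or lies in
some $\cB_j$, and $w$ is a reduced word of extent one less. Let $\cS$ be a
finite set of reduced words that contains $1$. Assume that $zw\in\cS$
implies $w\in\cS$, and also $\cB_jw\subseteq\cS$ when $z\in\cB_j$. Then
Theorem~\ref{t:main} remains true with $\algA_d$, $\algA_{2d}$ and $N(d)$
replaced by $\spanop\cS$, $\spanop\{p^*q:p,q\in\cS\}$ and $|\cS|$.

Indeed, construct $\pi$ as in Theorem~\ref{t:rep}, with $\spanop\cS$ in
place of $\algA_d$. The assumption gives $\pi(z)(we_\nu)=zwe_\nu$ whenever
$zw\in\cS$, so \eqref{e:vectors} follows by induction. The rest of the proof
is unchanged. The choice $\cS=\{1,x_1,\dots,x_1^d\}$ gives the operator
Fej\'er--Riesz theorem with an analytic factor whose coefficients lie in
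$B(\cH,\cH\otimes\C^{d+1})$. Initial segments of the shortlex order on a
free product of copies of $\Z_2$ give \cite[Theorem~1.6]{KLM}.

\end{document}
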